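\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\R}{{\bf R}}

\keywords{Lattice, inverse scattering, defect, graphene}
\title[The shape of holes in periodic lattices]{The S-matrix determines the shape of holes in periodic lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\baselineskip 14pt

\begin{abstract}
We prove a lattice version of Schiffer's uniqueness theorem for inverse obstacle scattering. A sufficiently large hole with smooth boundary, possibly non-convex and disconnected, is determined vertex by vertex, among all finite sets of vacancies, by the S-matrix at one transcendental energy. This holds for the square, triangular, hexagonal, diamond, ladder and graphite lattices and, for vacancies of the underlying lattice, for the kagome and subdivision lattices. On an arbitrary periodic graph with arbitrary deleted edges, the exterior Green function determines the region accessible to large balls up to a bounded number of lattice spacings.
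\end{abstract}

\maketitle

\section{Introduction}

\subsection{Inverse obstacle scattering for the continuous model}
The subject of this paper is the determination of holes in a periodic lattice from scattering data. It is useful to start from the corresponding theorem in $\R^d$: a smooth compact obstacle with connected complement is determined by its scattering amplitude at one energy. This goes back to Schiffer for the Dirichlet condition (see \cite{LP}), and to Kirsch and Kress \cite{KK}, who used the singular solutions of Isakov \cite{Isakov}, for the Neumann condition.

The proof has two steps. If two obstacles have the same amplitude, their Green functions agree near infinity by Rellich's theorem. Unique continuation then carries this equality along a path to a boundary point of one obstacle lying outside the other, where it is contradictory. Since the path may bend freely, convexity plays no role.

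\subsection{Defects in periodic lattices}
Let $\Gamma_0$ be a periodic graph in $\R^d$, $d\ge2$. Following Ando, Isozaki and Morioka \cite{AIM18}, we call a finite set $E$ of edges a {\it defect}. Let $\Gamma_E$ be the graph obtained by deleting these edges, and $\supp E$ the set of their end points. The Hamiltonian on the infinite component of $\Gamma_E$ is
$$
(H_Eu)(x)=-\frac1{\deg x}\sum_{x'\sim x}u(x').
$$
Its S-matrix $S_E(\lambda)$ was constructed in \cite{AIM16} for a class of lattices containing the square, triangular, hexagonal, diamond, kagome and subdivision lattices, the ladder and graphite. We call $\lambda$ {\it regular} if it belongs to the free spectrum and not to the exceptional sets $\mathcal T_0,\mathcal T_1$ of that paper. These sets are finite for the first six families, and contain intervals for the last two.

The first step of the above proof has a lattice analogue, but the second has not. A solution of a difference equation can vanish on a half-space without vanishing identically, and the finitely many values at the entrance of a cavity do not determine a solution inside it.

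The known results reflect this difficulty. In \cite[\S 7.4]{AIM18}, the {\it convex hull} of a union of convex polygonal holes in the hexagonal lattice is found from the S-matrix at one energy. The defect problem for the higher dimensional diamond lattice, the ladder, graphite, the subdivision and the kagome lattice is listed as open in \cite[\S 1.3]{AIM18}. Later, Bl{\aa}sten, Exner, Isozaki, Lassas and Lu \cite{BEILL} recovered a locally perturbed lattice from the S-matrix at all energies under the {\it two-points condition} of \cite{BILL}. This condition is imposed on both graphs being compared. It is violated as soon as two vertices in a winding cavity have the same distances to all outer vertices.

\subsection{Main results}
We say that two defects $E,E'$ are {\it equivalent} if, outside some finite set of vertices, the resolvent kernels of $H_E$ and $H_{E'}$ coincide for all energies $\lambda<-1$. This makes sense on every periodic graph. On the lattices of \cite{AIM16}, Lemma \ref{Smatrix} shows that
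\begin{center}
{\it $E$ and $E'$ are equivalent if $S_E(\lambda)=S_{E'}(\lambda)$ for one transcendental regular $\lambda$.}
\end{center}

By a {\it basic lattice} we mean one of the following graphs.
\begin{itemize}
\item[(I)] The vertices form a lattice $\mathcal L\subset\R^d$, and $x\sim x+e$ for $e\in\Sigma$, where $\Sigma=-\Sigma$ is a finite generating subset of $\mathcal L\setminus\{0\}$.
\item[(II)] The set $\Sigma=\{e_0,\dots,e_d\}$ spans $\R^d$ and has sum $0$, and $\mathcal L$ is generated by the differences $e_i-e_j$. The vertex set is $\mathcal L\cup(\mathcal L+e_0)$, and $x\sim x+e$ for $x\in\mathcal L$, $e\in\Sigma$.
\item[(III)] Two superposed copies of a graph of type (I) or (II), the two copies of each vertex being joined by an edge.
\end{itemize}
Type (I) contains the square and triangular lattices, (II) is the hexagonal or diamond lattice, and (III) contains the ladder and graphite. The kagome lattice is the line graph of the hexagonal lattice.

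Let $\Gamma_0$ be a basic lattice $\Gamma_*$, its subdivision, or its line graph. New vertices are placed at the midpoints of edges. For a set $K$ of vertices of $\Gamma_*$, called {\it vacancies}, let $E(K)$ be the set of edges of $\Gamma_0$ which are lost when $\Gamma_*$ is replaced by $\Gamma_*-K$. Thus a vacancy is a missing triangle in the kagome lattice.

Let $\mathcal O_\epsilon$ be the class of compact sets $O\subset\{|q|\le1\}$ with $C^2$ boundary and connected complement, which have an interior and an exterior tangent ball of radius $\epsilon$ at each boundary point. Up to scaling, every smooth obstacle with connected complement belongs to one of these classes.

\begin{theorem}\label{Exact}
Let $\Gamma_0$ be a basic lattice $\Gamma_*$, its subdivision or its line graph. For every $\epsilon>0$ there is $N_0$ with the following property. Let $O\in\mathcal O_\epsilon$, $N\ge N_0$, and let $K$ be the set of vertices of $\Gamma_*$ in $NO$. Let $K'$ be any finite set of vertices such that $E(K')$ is equivalent to $E(K)$. Then $K'\subset K$, and $K'$ contains every vertex of $K$ having a neighbor outside $K$. In particular, $K'=K$ if $\Gamma_*-K'$ is connected.
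\end{theorem}

Thus the only ambiguity is that of islands sealed off inside the hole. Nothing is assumed about the size or regularity of $K'$. The next theorem needs no assumption on the lattice or on the shape of either defect.

\begin{theorem}\label{Rolling}
Let $\Gamma_0$ be any periodic graph. For $\epsilon>0$ and $a\ge0$ there is $C>0$ such that the following holds for $N\ge C$. Let $E,E'$ be equivalent defects with $\supp E\subset\{|x|\le N\}$. Let $B$ be an open ball of radius at least $\epsilon N$ which can be moved continuously to infinity without meeting $\supp E$. Then:\\
\noindent
(1) Every vertex of $\supp E'$ in $B$ lies within distance $C$ of $\partial B$.\\
\noindent
(2) Every vertex of $\supp E$ within distance $a$ of $B$ lies within distance $C$ of $\supp E'$.
\end{theorem}

\begin{corollary}\label{Cor}
Let $\Gamma_0$ be any periodic graph, and $E$ the set of edges with an end point in $NO$, where $O\in\mathcal O_\epsilon$. There is $C=C(\Gamma_0,\epsilon)$ such that, for $N\ge C$ and every defect $E'$ equivalent to $E$, the set $\supp E'$ lies within distance $C$ of $NO$, and each point of $N\partial O$ lies within distance $C$ of $\supp E'$. The same is true, with $C$ depending on $O$, if $O$ is a finite union of disjoint convex bodies.
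\end{corollary}

For large holes and transcendental energies, these results solve the problem of \cite{AIM18} on all the lattices listed there, and give the shape itself in place of its convex hull. Subsection \ref{Remarks} shows that a lower bound on the size of the features is necessary, and that exact determination fails on general periodic graphs.

\subsection{Plan of the paper}
\S 2 prepares the Green function and Bloch waves, and reduces the S-matrix to equivalence. In \S 3, the difference of two Green functions is shown to be exponentially small wherever it can be reached from infinity. In \S 4, we focus waves on a point of the defect. As $N\to\infty$, smallness turns into the exact vanishing of a local reflection amplitude at energies just below the spectrum. A positivity argument then gives Theorem \ref{Rolling} in \S 5.

Theorem \ref{Exact} is proven in \S 6. Among the places where the two holes differ, we select one which is highest in an irrational direction. The amplitude there vanishes at all energies below the spectrum by analyticity. As the energy tends to $-\infty$, however, the highest vertex alone gives a non-zero leading term.

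\subsection{Related works}
Potentials on lattices are recovered in \cite{IK}, \cite{Ando}, \cite{IM}, \cite{AIM18}. The use of large non-physical energies in \S 6 is close to the complex Born approximation of \cite{IK}, \cite{Ando}. Height functions with a unique steepest neighbor were used in \cite{BILL} to verify the two-points condition. The paper \cite{BEILL} also treats added edges and unknown coefficients, which we do not consider. For the conductivity problem on finite networks, see \cite{CGV}, \cite{CM}, \cite{DJ}, and for stability uniform in the mesh size, see \cite{EG}, \cite{LW}.

Probing by waves which grow across a plane or a sphere is the idea of Ikehata's enclosure method \cite{Ikehata} and of \cite{IINSU}. Propagation of smallness with an exponentially small error is known for discrete harmonic functions \cite{GM}, \cite{LM} and periodic elliptic equations \cite{AKS}. The proof in \S 3 follows the iterated Caccioppoli inequality of \cite[Appendix]{BCG}.

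\subsection{Basic notation}
A {\it periodic graph} is a connected, simple, locally finite graph on which a lattice $\mathcal L\subset\R^d$ of rank $d\ge2$ acts freely with finitely many orbits. Each vertex has a position in $\R^d$, compatible with the action and denoted by the same letter. Distinct vertices may have the same position. We write $\ell$ for the maximal length of an edge, $d_\Gamma$ for the graph distance in $\Gamma_0$, and $\dist$ for the Euclidean distance. We put $\langle x\rangle=1+|x|$, $s_+=\max(s,0)$, and $(f,g)=\sum_xf(x)g(x)$, without complex conjugation. A vector $\nu$ is {\it irrational} if $\nu\cdot{\bf n}\ne0$ for all ${\bf n}\in\mathcal L\setminus\{0\}$. Sets of vertices or edges converge {\it locally} if their characteristic functions converge pointwise.

\section{Basic properties of lattices with defects}

\subsection{Green function}
For a possibly infinite set of edges $E$, let $b_E(x)$ be the degree of $x$ in $\Gamma_E$, with the convention $b_E(x)=1$ at isolated vertices. Put
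$$
L_E(z)=zb_E-A_E,\qquad G_E(z)=L_E(z)^{-1},\qquad z\notin[-1,1],
$$
where $A_E$ is the adjacency operator of $\Gamma_E$. The suffix $0$ stands for $E=\emptyset$. On the infinite component we have $L_E(z)=b_E(H_E+z)$, so that $z=-\lambda$.

Write $z=\cosh m$ with ${\rm Re}\,m>0$, and $P=b_E^{-1/2}A_Eb_E^{-1/2}$. Since $\|P\|\le1$, the Chebyshev expansion $(z-P)^{-1}=(\sinh m)^{-1}\sum_{j\in{\bf Z}}e^{-|j|m}\mathsf T_{|j|}(P)$ gives, as in \cite{Carne},
\begin{equation}\label{decay}
|G_E(x,x';z)|\le\frac{2e^{-{\rm Re}\,m\;d_\Gamma(x,x')}}{|\sinh m|\,(1-e^{-{\rm Re}\,m})}.
\end{equation}
If $E_N\to E$ locally, then $G_{E_N}\to G_E$ strongly.

For two sets $E,E'$, we put
$$
F=G_{E'}-G_E,\qquad W=L_E-L_{E'},\qquad T=W+WG_{E'}W,
$$
so that $F=G_ETG_E$. Let $D=D(E,E')$ be the set of end points of edges in $E\triangle E'$ which are not isolated in $\Gamma_E$. If $f$ vanishes on $\supp E$, then $G_Ef$ vanishes at the isolated vertices of $\Gamma_E$. Hence
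\begin{equation}\label{Alessandrini}
(f,Ff)=(u,Tu),\qquad u=1_DG_Ef.
\end{equation}

\subsection{From the S-matrix to the Green function}

\begin{lemma}\label{Support}
There is $C_0=C_0(\Gamma_0)$ with the following property. Let $z$ be transcendental or $z>1$. If $u$ has finite support and $L_0(z)u=0$ for $|x|>R$, then $u=0$ for $|x|>R+C_0$.
\end{lemma}

Proof. By the Fourier transform, $L_0(z)$ becomes a matrix of Laurent polynomials. Its determinant is not identically zero. For $z>1$ this follows from invertibility, and for transcendental $z$ from the fact that the constant term is a non-zero integer polynomial in $z$. Multiply the equation by the adjugate matrix. Since the Newton polytope of a product is the sum of the Newton polytopes of the factors, the lemma follows. \qed

\medskip
Let $E,E'$ be equivalent, with supports in $\{|x|\le R\}$. In each variable, $F$ solves the free equation outside these supports. Applying Lemma \ref{Support} to one variable after the other, we obtain
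\begin{equation}\label{vanish}
F(x,x';z)=0\qquad\text{for}\quad |x|,|x'|>R+C_0,\quad z>1.
\end{equation}

Let $\mathcal B^*$ and $\mathcal B_0^*$ be the spaces of functions for which $R^{-1}\sum_{|x|<R}|u(x)|^2$ is bounded, respectively tends to $0$, as $R\to\infty$. For the lattices of \cite{AIM16} and regular $\lambda$, we use the following facts from Theorems 5.1, 7.7, 7.11 and 7.15 of that paper (see also \cite[\S 2]{AIM18}).

\medskip\noindent
{\bf (R)} {\it If $u\in\mathcal B_0^*$ solves the free equation with energy $\lambda$ outside a finite set, then $u$ has finite support.}

\medskip\noindent
{\bf (S)} {\it Let $\lambda$ not be an eigenvalue of $H_E$. The $\mathcal B^*$-solutions of $(H_E-\lambda)u=0$ are the generalized eigenfunctions $\mathcal F^{(-)}(\lambda)^*\phi$, where $\phi$ is a function on the Fermi surface. Modulo $\mathcal B_0^*$, such a solution depends only on $\phi$ and $S_E(\lambda)\phi$. If $f$ has finite support and $\mathcal F^{(-)}(\lambda)f=0$, then $(H_E-\lambda+i0)^{-1}f\in\mathcal B_0^*$.}

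\begin{lemma}\label{Smatrix}
If $S_E(\lambda)=S_{E'}(\lambda)$ for a transcendental regular $\lambda$, then $E$ and $E'$ are equivalent.
\end{lemma}

Proof. By (R), an eigenfunction with eigenvalue $\lambda$ would have finite support, and $\lambda$ would be algebraic. Hence (S) applies to both defects. Take $R$ so large that $\{|x|\le R\}$ contains both supports and all finite components of $\Gamma_E$ and $\Gamma_{E'}$. Let $V_1$ be the set of vertices with $|x|\le R+C_0$, and let $V_{j+1}$ consist of $V_j$ and its neighbors. We claim that the following holds for $z=-\lambda$.

\smallskip\noindent
$(*)$ For each $g$ on $V_3$ with $L_E(z)g=0$ on $V_2$, there is $g'$ on $V_3$ with $L_{E'}(z)g'=0$ on $V_2$ and $g'=g$ on $V_3\setminus V_1$.

\smallskip\noindent
Extend $g$ by $0$ and put $f=L_Eg$, which vanishes on $V_2$. Let $u'$ be a $\mathcal B^*$-solution for $E'$. By (S), there is a $\mathcal B^*$-solution $u$ for $E$ with $u-u'\in\mathcal B^*_0$. By (R) and Lemma \ref{Support}, $u=u'$ outside $V_1$. Hence $(f,u')=(f,u)=(g,L_Eu)=0$. By (S) and (R) again, $f=L_{E'}g'$ for some $g'$ with finite support. Lemma \ref{Support} gives $g'=g$ outside $V_1$, which proves the claim.

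Property $(*)$ is a relation between the dimensions of the kernels of three matrices with entries in ${\bf Z}[z]$: those defining the functions $g$, the pairs $(g,g')$, and the pairs $(0,g')$. It holds at a transcendental point, and hence for all but finitely many $z$. For such $z>1$ and $x'\notin V_2$, apply it to $g=G_E(\cdot,x')$ and extend $g'$ by $g$. Then $g'\in\ell^2$ and $L_{E'}g'=\delta_{x'}$. Thus $G_{E'}(\cdot,x')=G_E(\cdot,x')$ outside $V_1$. By continuity this holds for all $z>1$. \qed

\subsection{Bloch waves}\label{Bloch}
On functions satisfying $u(x+{\bf n})=e^{k\cdot{\bf n}}u(x)$ for ${\bf n}\in\mathcal L$, the operator $b_0^{-1}A_0$ is a finite matrix, which is non-negative and irreducible for $k\in\R^d$. Let $\omega(k)$ be its Perron--Frobenius eigenvalue and $\psi_k$ a positive eigenfunction, normalized so as to be holomorphic in $k$ near $\R^d$. Then $L_0(\omega(k))\psi_k=0$, and
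$$
\omega(k)=1+Q(k)+O(|k|^4),
$$
where $Q$ is a positive definite quadratic form (see \cite{KSS}).

For a unit vector $\nu$ we write $x=x_\perp+s\nu$ with $x_\perp\in\nu^\perp$. Consider the equation
\begin{equation}\label{shell}
\omega(i\xi+\tau\nu)=\omega(\kappa\nu),
\end{equation}
where $\xi$ lies in the complexification of $\nu^\perp$. Rescale $\xi,\tau$ by $\kappa$, divide by $\kappa^2$, and use the implicit function theorem. We find $c_0,c_1,\kappa_0\in(0,1]$, independent of $\nu$, such that for $0<\kappa\le\kappa_0$ there is a holomorphic solution $\tau(\xi)$ with
\begin{equation}\label{tau}
\tau(0)=\kappa,\qquad |\tau(\xi)-\kappa|\le\kappa/2\quad\text{for}\quad|\xi|<4c_0\kappa,
\end{equation}
and such that
\begin{equation}\label{mass}
\omega(\kappa\nu)=\cosh m,\qquad m\ge c_1\ell\kappa.
\end{equation}

A {\it window} is a radial function $w\in C_0^\infty(\nu^\perp)$ with $w\ge0$, $w\not\equiv0$. For a window supported in $|\xi|<c_0\kappa$, we put
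\begin{equation}\label{packet}
\Psi(x)=\int_{\nu^\perp}w(\xi)\,\psi_{i\xi+\tau(\xi)\nu}(x)\,d\xi.
\end{equation}
This is a real solution of $L_0(z)\Psi=0$ with $z=\omega(\kappa\nu)$.

\section{Propagation of smallness}

In this section and the next, $N\to\infty$ along a sequence, and $E_N,E_N'$ are equivalent defects. We assume that $N^{-1}(\supp E_N\cup\supp E_N')$ converges to a compact set $X$ in the Hausdorff distance. Let $U$ be the unbounded component of $\R^d\setminus X$. The objects associated with $E_N,E_N'$ carry the suffix $N$.

\begin{lemma}\label{Small}
For every compact $Y\subset U$ there is $c>0$, independent of $z$, such that for large $N$
$$
|F_N(x,x';z)|\le C_ze^{-cN},\qquad x,x'\in NY,\quad z>1.
$$
The constant $C_z$ is locally bounded in $z$.
\end{lemma}

Proof. Fix $a>0$ and $R_0$ with $X\subset\{|q|<R_0\}$. Consider all real $u$ such that $|u|\le1$, $L_0(z)u=0$ outside $\supp E_N\cup\supp E_N'$ for some $z>1$, and $|u|\le e^{-aN}$ for $|x|\ge R_0N$. It suffices to prove that $|u|\le e^{-cN}$ on $NY$, with $c$ independent of $u$ and $z$. Indeed, by (\ref{decay}) and (\ref{vanish}), we can then apply this to $F_N/C_z$, first in $x$ and then in $x'$.

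If $\chi$ has finite support, on which $L_0(z)u=0$, then summation by parts gives
$$
\sum_{xx'}\big((\chi u)(x)-(\chi u)(x')\big)^2+(z-1)\sum_xb_0\chi^2u^2=\sum_{xx'}\big(\chi(x)-\chi(x')\big)^2u(x)u(x'),
$$
where $xx'$ runs over the edges. Let ${\bf n}$ be a basis vector of $\mathcal L$ or its negative, and $\partial u=u(\cdot+{\bf n})-u$. Since $\Gamma_0$ is connected, it follows that
$$
\|\partial u\|_{\ell^2(B(x,t))}\le C(t')^{-1}\|u\|_{\ell^2(B(x,t+t'))},\qquad t'\ge C,
$$
with $C$ independent of $z$. As $\partial u$ is again a solution, we can iterate this inequality. If $u$ is a solution in $B(x,2R)$, we get
\begin{equation}\label{analytic}
|\partial^ku(x)|\le CR^{d/2}(Ck/R)^k,\qquad 1\le k\le R/C.
\end{equation}

Call $q\in U$ {\it good} if there are a neighborhood $Y_q$ and $c>0$ such that $|u|\le e^{-cN}$ on $NY_q$ for large $N$ and all our $u$. We claim that $q$ is good if the segment $[q-2r{\bf n},q-r{\bf n}]$ consists of good points and $r/\dist(q,X)$ is sufficiently small.

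For a vertex $x$ with $x/N$ close to $q$ and a positive integer $p$, put $k=[rN/p]$ and $g(j)=u(x-(2k-j)p{\bf n})$. By hypothesis, $|g(j)|\le e^{-c'N}$ for $0\le j<k$, with $c'$ independent of $p$. Let $\Delta$ be the forward difference. Using (\ref{analytic}) with $R=N\dist(q,X)/4$, we have for $0\le j\le k$
$$
|\Delta^kg(j)|\le CN^{d/2}(Ckp/R)^k\le CN^{d/2}8^{-k}.
$$
Newton's formula
$$
g(2k)=\sum_{j<k}\binom{2k}{j}\Delta^jg(0)+\sum_{j=0}^k\binom{2k-1-j}{k-1}\Delta^kg(j)
$$
gives $|u(x)|\le8^ke^{-c'N}+CN^{d/2}2^{-k}$. Fixing $p$ large proves the claim.

The good points form an open set containing $\{|q|>R_0\}$. Each point of $U$ can be reached from there by a polygonal path in $U$ with sides parallel to the basis vectors. By the claim, such a path has no first point which is not good. Hence all points of $U$ are good, and we conclude by compactness. \qed

\section{Probing waves}

Suppose in addition that $E_N\to E$ and $E_N'\to E'$ locally, and that $D=D(E,E')\ne\emptyset$. The limit sets may be infinite. Let $\nu_N\to\nu$ be unit vectors. For constants $\rho\in(0,1]$ and $\theta\ge0$, we consider the following conditions.

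\medskip\noindent
{\bf (P-1)} {\it $U$ contains all $q$ such that $|q|<\rho$ and $\nu\cdot q>\theta|q|+|q|^2/\rho$.}

\medskip\noindent
{\bf (P-2)} {\it There is $C$ such that $\nu_N\cdot x\le C+|x|^2/(\rho N)+\theta\dist(x,D_N)$ for all $x\in D_N\cup\supp E_N$.}

\medskip\noindent
With $\Psi$ as in (\ref{packet}) and all operators taken at $z=\omega(\kappa\nu)$, we define the {\it local reflection amplitude} $\Phi$ by
\begin{equation}\label{Phi}
\widetilde u=\Psi+G_E(L_0-L_E)\Psi,\qquad u=1_D\widetilde u,\qquad\Phi(\kappa)=(u,Tu).
\end{equation}

\begin{proposition}\label{Probe}
For each $\rho$ there is $\theta_0>0$ with the following property. If (P-1) and (P-2) hold with $\theta\le\theta_0$, then there is $\kappa_*\in(0,\kappa_0]$ such that $u\in\ell^2$ and $\Phi(\kappa)=0$ for all $0<\kappa<\kappa_*$ and all windows supported in $|\xi|<c_0\kappa$.
\end{proposition}

Proof. Put
$$
M=20/\rho,\qquad r=c_0/(8M),\qquad\theta_0=\min(r/\rho,\,c_1/8).
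$$
These do not depend on $\kappa$. Fix $\kappa\le\kappa_0$ and $w$, on which the constants $C$ may depend. At stage $N$, the symbols $x_\perp,s,\tau$ refer to $\nu_N$, and $z=\omega(\kappa\nu_N)$.

\smallskip
{\it Step 1. A focused wave.} For complex $\zeta$ with $|\zeta|<2c_0\kappa$, put
$$
\Psi^\zeta(x)=\int w(\xi)\,e^{-i\zeta\cdot x_\perp}\psi_{i(\xi+\zeta)+\tau(\xi+\zeta)\nu_N}(x)\,d\xi.
$$
By (\ref{tau}), the integrand is $w(\xi)e^{i\xi\cdot x_\perp}$ times a function of $\xi+\zeta$ which is holomorphic and bounded by $Ce^{2\kappa s_+-\kappa|s|/2}$ in the ball of radius $4c_0\kappa$. Integration by parts and Cauchy's estimates give
\begin{equation}\label{packetbound}
|\Psi^\zeta(x)|\le C\langle x_\perp\rangle^{-d}e^{2\kappa s_+-\kappa|s|/2}.
\end{equation}
Let $\gamma_N(\zeta)$ be the multiple of $\exp(-N\zeta\cdot\zeta/(4\kappa M))$ with integral $1$ on $\nu_N^\perp$, and put
$$
\Psi_N(x)=\int_{\zeta\in\nu_N^\perp,\ |\zeta|<c_0\kappa}\gamma_N(\zeta)\,e^{i\zeta\cdot x_\perp}\Psi^\zeta(x)\,d\zeta.
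$$
Then $L_0\Psi_N=0$, and $\Psi_N\to\Psi$ pointwise.

Let $|x|\le2rN$. Along each chord of the ball parallel to $x_\perp$, shift the contour by $2i\kappa Mx_\perp/N$, whose length is at most $c_0\kappa/2$. On the shifted chord, $|\gamma_Ne^{i\zeta\cdot x_\perp}|=\gamma_N({\rm Re}\,\zeta)e^{-\kappa M|x_\perp|^2/N}$. On the two connecting segments, it is at most $CN^de^{-16\kappa Mr^2N}$. Therefore
\begin{equation}\label{beam}
|\Psi_N(x)|\le C\langle x_\perp\rangle^{-d}\exp\big(2\kappa s_+-\kappa|s|/2-\kappa M|x_\perp|^2/N\big),\qquad|x|\le2rN.
\end{equation}

\smallskip
{\it Step 2. The source.} Let $\chi$ be the characteristic function of $\{|x|\le rN\}$. The function $f=L_0(\chi\Psi_N)$ is supported within distance $\ell$ of the sphere $|x|=rN$. Write $f=f_1+f_2$, where $f_1$ is the part in $s>4r^2N/\rho$.

On the support of $f_2$, either $s\le-rN/2$, or $|x_\perp|^2\ge r^2N^2/2$. In the second case the exponent in (\ref{beam}) is at most $(6-10)\kappa r^2N/\rho$. In both cases $f_2$ is exponentially small, so that $\|f_2\|_{\ell^2}\to0$.

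For large $N$, $f_1$ is supported in $NY$, where
$$
Y=\big\{q\,;\ \big||q|-r\big|\le r/10,\ \nu\cdot q\ge3r^2/\rho\big\}.
$$
By (P-1), $Y\subset U$. Take $c$ from Lemma \ref{Small}; it is independent of $\kappa$. Since $|f_1|\le Ce^{2\kappa rN}$, for $\kappa<\kappa_*:=\min(\kappa_0,c/(4r))$ we have
\begin{equation}\label{tozero}
|(f_1,F_Nf_1)|\le CN^{2d}e^{(4\kappa r-c)N}\to0.
\end{equation}

\smallskip
{\it Step 3. Passing to the limit.} By (\ref{Alessandrini}), the left-hand side of (\ref{tozero}) is $|(u_N,T_Nu_N)|$, where
$$
u_N=1_{D_N}\big(\chi\Psi_N+G_{E_N}(L_0-L_{E_N})\chi\Psi_N-G_{E_N}f_2\big).
$$
For $x\in D_N\cup\supp E_N$ with $|x|\le rN$, condition (P-2) implies $s_+\le C+2|x_\perp|^2/(\rho N)+2\theta\dist(x,D_N)$. Hence, by (\ref{beam}),
\begin{equation}\label{onwall}
|\Psi_N(x)|\le C\langle x\rangle^{-d}e^{4\kappa\theta\dist(x,D_N)}.
\end{equation}
The function $(L_0-L_{E_N})\chi\Psi_N$ is supported on $\supp E_N$ and involves only the values of $\chi\Psi_N$ there. By (\ref{decay}) and (\ref{mass}), the second term of $u_N$ at $x'\in D_N$ is thus bounded by
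\begin{equation}\label{dominated}
C\sum_xe^{-c_1\kappa|x-x'|}\langle x\rangle^{-d}e^{4\kappa\theta|x-x'|}\le C\langle x'\rangle^{-d}.
\end{equation}
The first term has the same bound, and the third tends to $0$ in $\ell^2$. By dominated convergence, $u_N\to u$ in $\ell^2$. As $T_N\to T$ strongly, (\ref{tozero}) gives $\Phi(\kappa)=0$. \qed

\section{Defects in general periodic graphs}

\begin{lemma}\label{Touch}
Let $E_N,E_N'$ be equivalent defects supported in $\{|x|\le N\}$, $N\to\infty$. Let $B_N$ be an open ball of radius at least $\epsilon N$ which can be moved to infinity without meeting either support. If $x_N\in\supp E_N'$ and $\dist(x_N,B_N)$ is bounded, then $\dist(x_N,\supp E_N)$ is bounded.
\end{lemma}

Proof. Suppose that the last distance tends to $\infty$ along a subsequence. Let $x_N^*$ be the point of $\partial B_N$ nearest to $x_N$, and $\nu_N$ the inner normal there. Replacing $B_N$ by a smaller ball tangent at $x_N^*$, we may assume that its radius is $\epsilon N$. After translations by vectors of $\mathcal L$ and passing to a subsequence, $x_N$ is a fixed vertex $x_0$, and all limits in \S\S 3, 4 exist. We have $E=\emptyset$ and $x_0\in D=\supp E'$.

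Every $x\notin B_N$ satisfies $\nu_N\cdot(x-x_N^*)\le|x-x_N^*|^2/(2\epsilon N)$. This gives (P-2) with $\theta=0$ and $\rho=\min(\epsilon,1)$. The ball $B(\epsilon\nu,\epsilon)$ does not meet $X$. For large $N$ it contains the rescaled center of $B_N$, whose path to infinity avoids $X$. Hence the ball lies in $U$, and (P-1) holds. By Proposition \ref{Probe}, $\Phi(\kappa)=0$ for small $\kappa$, with $u=1_D\Psi$.

Let $\Pi$ be the projection onto the isolated vertices of $\Gamma_{E'}$. Then $W=W_0-z\Pi$, where
$$
(g,W_0g)=\sum_{xx'\in E'}\big(zg(x)^2+zg(x')^2-2g(x)g(x')\big).
$$
We have $\Pi W_0u=\Pi L_0\Psi=0$ and $G_{E'}\ge z^{-1}\Pi$. Therefore
$$
\Phi(\kappa)\ge(u,W_0u)-z\|\Pi u\|^2+z^{-1}\|z\Pi u\|^2\ge(z-1)\Psi(x_0)^2.
$$
This is positive if the support of the window is small, which is a contradiction. \qed

\medskip\noindent
{\it Proof of Theorem \ref{Rolling}.} We first prove (1) when both supports lie in $\{|x|\le N\}$. If it fails for every $C$, there are examples with $N\to\infty$ in which $B$ contains a vertex of $\supp E'$ at depth greater than $t_N$, where $t_N\to\infty$ and $t_N\le\epsilon N/2$. Reduce the radius of $B$ by $t_N$. Move the smaller ball in from infinity along the given path until it first touches $\supp E'$. The point of contact has distance at least $t_N$ from $\supp E$, contrary to Lemma \ref{Touch}.

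In general, let $R$ be the maximum of $|x|$ on $\supp E'$, and suppose that $R>2N$. The ball of radius $R/4$ centered at a point of maximum can be moved radially to infinity without meeting $\supp E$. For large $N$ this contradicts the case just proven, with $R$ in place of $N$. Hence $R\le2N$, and (1) follows.

By (1), after its radius is reduced by a constant, $B$ can be moved to infinity without meeting either support. Now (2) follows from Lemma \ref{Touch}, with the roles of the two defects exchanged. \qed

\medskip\noindent
{\it Proof of Corollary \ref{Cor}.} Put $t=\epsilon/2$, or take $t>0$ small in the case of convex bodies. The set $O_t=\{q\,;\,\dist(q,O)\ge t\}$ is path connected and unbounded. Since $\supp E$ lies within distance $\ell$ of $NO$, Theorem \ref{Rolling} applies to all balls of radius $tN-\ell$ with center in $NO_t$. A point at distance more than $C+\ell$ from $NO$ has depth more than $C$ in one of them. A point of $N\partial O$ is at bounded distance from one of them, and from a vertex in $NO$. \qed

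\section{Exact determination of holes}

In this section $\Gamma_0$ is a basic lattice $\Gamma_*$, its subdivision or its line graph.

\subsection{Heights}
Put $\sigma(x)=1$ for the vertices of $\Gamma_*$ in $\mathcal L$, and $\sigma(x)=-1$ for the others. The neighbors of $x$ are $x+\sigma(x)e$, $e\in\Sigma$, in the same copy, together with the other copy of $x$ in type (III). Let $\iota=1$ in type (III) and $\iota=0$ otherwise. With $b_*=\sharp\Sigma+\iota$ and $p(k)=\sum_{e\in\Sigma}e^{k\cdot e}$, the Bloch waves on $\Gamma_*$ are
$$
\omega_*(k)=\frac{\sqrt{p(k)p(-k)}+\iota}{b_*},\qquad\psi_k(x)=e^{k\cdot x}\Big(\frac{p(k)}{p(-k)}\Big)^{\sigma(x)/4}.
$$

Let $\nu$ be an irrational unit vector, and let $e_+,e_-\in\Sigma$ be the unique maximizer and minimizer of $\nu\cdot e$. Put
$$
v_*=\frac{e_+-e_-}2,\qquad\mu_*=\nu\cdot v_*,\qquad h(x)=\nu\cdot\Big(x+\sigma(x)\frac{e_++e_-}4\Big).
$$
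In type (I), $e_-=-e_+$. Define neighbors $x^\pm$ of $x$ by $x^\pm=x+e_\pm$ if $\sigma(x)=1$, and $x^\pm=x-e_\mp$ if $\sigma(x)=-1$. Then
\begin{equation}\label{steepest}
h(x^\pm)=h(x)\pm\mu_*,\qquad|h(x')-h(x)|<\mu_*\quad\text{for the other }x'\sim x.
\end{equation}
Two vertices of the same height have the same position. Indeed, $h(x)-h(x')$ equals $\nu\cdot(x-x')$ if $\sigma(x)=\sigma(x')$. Otherwise it lies in $\nu\cdot(v_*+\mathcal L)$, and in type (II) we have $2v_*\in\mathcal L$, $v_*\notin\mathcal L$.

The corresponding objects on $\Gamma_0$ are as follows, where $xx'$ denotes the vertex associated with an edge of $\Gamma_*$.
\begin{itemize}
\item If $\Gamma_0=\Gamma_*$, then $\omega=\omega_*$ and $(v,\mu)=(v_*,\mu_*)$.
\item For the subdivision, $\omega=\sqrt{(1+\omega_*)/2}$ and $(v,\mu)=(v_*,\mu_*)/2$. We extend $\psi_k$ and $h$ by $\psi_k(xx')=(\psi_k(x)+\psi_k(x'))/(2\omega)$ and $h(xx')=\max(h(x),h(x'))-\mu$.
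\item For the line graph, $\omega=(b_*\omega_*+b_*-2)/(2b_*-2)$ and $(v,\mu)=(v_*,\mu_*)$. We put $\psi_k(xx')=\psi_k(x)+\psi_k(x')$ and $h(xx')=\max(h(x),h(x'))$.
\end{itemize}
The following properties are read off from these formulas.

\medskip\noindent
{\bf (H-1)} {\it $h(x)-\nu\cdot x$ is periodic, and $|h(x)-h(x')|\le\mu$ for $x\sim x'$ in $\Gamma_0$. The number $\mu=\nu\cdot v$ has a positive lower bound independent of $\nu$.}

\medskip\noindent
{\bf (H-2)} {\it $\partial_\kappa\omega(\kappa\nu)>0$ for $\kappa>0$. After decreasing $c_1$, independently of $\nu$, (\ref{mass}) holds for all $\kappa>0$.}

\medskip\noindent
{\bf (H-3)} {\it For all $\kappa\ge0$, $\omega(\kappa\nu+\zeta)$ and $\psi_{\kappa\nu+\zeta}$ are holomorphic in a fixed ball $|\zeta|<c_2$. Uniformly in this ball, as $\kappa\to\infty$,
$$
e^{-\kappa\mu}\omega(\kappa\nu+\zeta)\to\gamma e^{\zeta\cdot v},\qquad e^{-\kappa h(x)-\zeta\cdot x}\psi_{\kappa\nu+\zeta}(x)\to\phi_x(\zeta),
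$$
where $\gamma>0$ and $\phi_x(0)>0$. The functions in the second limit are periodic in $x$.}

\subsection{The highest point of disagreement}
For two sets $K,K'$ of vertices of $\Gamma_*$, let $D^*$ be the set of $x\notin K$ such that $x\in K'$ or $x$ has a neighbor in $K\triangle K'$. The conclusion of Theorem \ref{Exact} follows from $D^*=\emptyset$. Each vertex of $D(E(K),E(K'))$ either belongs to $D^*$ or is associated with an edge having an end point in $D^*$.

Suppose that Theorem \ref{Exact} is false. Then there are $O_N\in\mathcal O_\epsilon$ and $K_N,K_N'$, with $N\to\infty$, such that $E_N=E(K_N)$ and $E_N'=E(K_N')$ are equivalent and $D_N^*\ne\emptyset$. We pass to subsequences without further mention.

Let $\delta_N$ be the signed distance to $\partial O_N$, positive outside, composed with a fixed smooth non-decreasing function which is the identity on $[-\epsilon/4,\epsilon/4]$ and locally constant outside $[-\epsilon/2,\epsilon/2]$. The $C^2$ norms of $\delta_N$ are bounded in terms of $\epsilon$, so we may assume that $\delta_N\to\delta$ in $C^1$.

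As in the proof of Corollary \ref{Cor}, both supports lie within a bounded distance of $NO_N$. Hence $X\subset\{\delta\le0\}$, and $D_N^*/N$ converges to a non-empty compact set $Z\subset\{\delta=0\}$. The sets $\{\delta_N\ge t\}$ are path connected and unbounded for small $t>0$, so that $\{\delta>0\}\subset U$.

The support function of $Z$ is differentiable almost everywhere. We can therefore choose an irrational unit vector $a$ such that $a\cdot q$ has a unique maximum point $q_0$ on $Z$. Let $\nu_0=\nabla\delta(q_0)$, which is a unit vector. For $0<\eta\le1/2$, put
$$
\nu=\frac{\nu_0+\eta a}{|\nu_0+\eta a|},\qquad g_N(q)=\frac{\delta_N(q)+\eta a\cdot q}{|\nu_0+\eta a|},\qquad\theta=4\eta.
$$
There is $\rho\in(0,1]$, depending only on $\epsilon$, such that
\begin{equation}\label{Taylor}
|g_N(q')-g_N(q)-\nabla g_N(q)\cdot(q'-q)|\le|q'-q|^2/(4\rho).
\end{equation}
The vector $\nu$ is irrational for all but countably many $\eta$. Fix such an $\eta$ so small that
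$$
\theta\le\theta_0,\qquad8\theta\le c_1,\qquad2\theta\ell\le\mu,
$$
and that $e_+$ and $e_-$ also maximize and minimize $\nu_0\cdot e$ on $\Sigma$.

Let $x_N$ maximize $Ng_N(x/N)+h(x)-\nu\cdot x$ on $D_N^*$. Since $\delta$ vanishes on $Z$, we have $x_N/N\to q_0$. Hence $\nabla g_N(x_N/N)\to\nu$. Let $\nu_N$ be the direction of this gradient. By maximality,
\begin{equation}\label{max}
Ng_N(x/N)-Ng_N(x_N/N)\le\big(h(x_N)-\nu\cdot x_N\big)-\big(h(x)-\nu\cdot x\big),\qquad x\in D_N^*.
\end{equation}
If $x\in\supp E_N$ and $x'$ is not isolated in $\Gamma_{E_N}$, then $N\delta_N(x/N)\le C$ and $N\delta_N(x'/N)\ge-C$. Thus
\begin{equation}\label{cone}
Ng_N(x/N)-Ng_N(x'/N)\le C+2\eta|x-x'|.
\end{equation}

Now translate by vectors of $\mathcal L$ so that $x_N$ becomes a fixed vertex $x_0$. Let $K,K'$ be the local limits of $K_N,K_N'$, and $E=E(K)$, $E'=E(K')$. The limits have the following properties.

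\medskip\noindent
{\bf (K-1)} {\it $x_0\in D^*$, and $h\le h(x_0)$ on $D^*$.}

\medskip\noindent
{\bf (K-2)} {\it Whether $x\in K$ depends only on the position of $x$. If $x\notin K$ and $\nu_0\cdot(x'-x)>0$, then $x'\notin K$.}

\medskip\noindent
{\bf (K-3)} {\it $h(x)-h(x')\le C+\theta|x-x'|$ if $x\in\supp E$ and $x'$ is not isolated in $\Gamma_E$.}

\medskip\noindent
Indeed, (K-1) and (K-3) follow from (\ref{Taylor}), (\ref{max}) and (\ref{cone}). Property (K-2) follows from $\nabla\delta_N(x_N/N)\to\nu_0$.

\begin{lemma}\label{Top}
The function $h$ attains its maximum on $D=D(E,E')$ on a finite non-empty set $D_{top}$. On this set, $b_E-b_{E'}$ is non-zero and has a constant sign. Each $x\in D_{top}$ is the starting point of a path $x^{(0)},x^{(1)},\dots$ in $\Gamma_E$, in which $x^{(j+1)}$ is the only neighbor of $x^{(j)}$ in $\Gamma_0$ of height $h(x^{(j)})+\mu$.
\end{lemma}

Proof. We first work on $\Gamma_*$. By the choice of $\eta$, we have $\nu_0\cdot x^+>\nu_0\cdot x$, and $x^-$ minimizes $\nu_0\cdot x'$ among the neighbors $x'$ of $x$. In particular $x\notin K$ implies $x^+\notin K$. If $x'\in K'\setminus K$, it follows that $(x')^+\in D^*$, and hence
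\begin{equation}\label{low}
h(x')\le h(x_0)-\mu_*,\qquad x'\in K'\setminus K.
\end{equation}

Let $x\in D^*$ have height $h(x_0)$. By (\ref{low}), the path $x,x^+,x^{++},\dots$ avoids $K\cup K'$. By (\ref{steepest}) and (\ref{low}), the only neighbor of $x$ which can belong to $K'\setminus K$ is $x^-$. Since $x\in D^*$, some neighbor belongs to $K\triangle K'$.

If $x^-\in K$, all these neighbors belong to $K\setminus K'$. The degree of $x$ is then larger in $\Gamma_*-K'$ than in $\Gamma_*-K$.

If $x^-\notin K$, no neighbor $x'$ belongs to $K\setminus K'$. Otherwise $\nu_0\cdot(x')^+>\nu_0\cdot x'\ge\nu_0\cdot x^-$, so that $(x')^+\notin K$ by (K-2), and $(x')^+\in D^*$. But $x'\ne x^-$ gives $h((x')^+)>h(x)$, contrary to (K-1). The degree of $x$ is therefore smaller in $\Gamma_*-K'$ than in $\Gamma_*-K$.

There are at most two such vertices $x$, and they have the same position. By (K-2), the same case occurs for both. This proves the lemma for $\Gamma_0=\Gamma_*$.

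In the subdivision, a midpoint belongs to $D$ only if both end points belong to $D^*$, so its height is less than $h(x_0)$. Thus $D_{top}$ and the degrees are as before, and we subdivide the above path.

In the line graph, each element of $D$ has an end point in $D^*$. Its height is at most $h(x_0)+\mu$, with equality only for the edges $xx^+$ with $x$ as above. The degree of $xx^+$ is $\deg x+\deg x^+-2$, and the degree of $x^+\notin D^*$ is unchanged. Hence these edges form $D_{top}$, and their degrees change in the same way as those of $x$. The required path consists of the edges of the above path. \qed

\medskip
We can now apply Proposition \ref{Probe}. Lemma \ref{Top} gives $D\ne\emptyset$. The limit of (\ref{Taylor}) shows that $\delta(q_0+q)>0$ whenever $\nu\cdot q>\theta|q|+|q|^2/\rho$, which is (P-1). For $x\in D_N$, (P-2) follows from (\ref{Taylor}) and (\ref{max}), because $x$ is at bounded distance from $D_N^*$. For $x\in\supp E_N$, we use in addition (\ref{cone}), with $x'$ the nearest point of $D_N$. Thus $\Phi(\kappa)=0$ for $\kappa<\kappa_*$.

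\subsection{Continuation in the energy}
Fix $0<\kappa_1<\kappa_*/2$. By (H-2) and (H-3), the implicit function theorem applies to (\ref{shell}) uniformly for $\kappa\ge\kappa_1$. Hence, for small $r_1\in(0,c_0\kappa_1)$, there is a solution $\tau=\kappa+t(\xi,\kappa)$, holomorphic in $|\xi|<2r_1$, with
$$
t(0,\kappa)=0,\qquad|t(\xi,\kappa)|\le\kappa_1/4.
$$
It is real analytic in $\kappa$, converges as $\kappa\to\infty$, and agrees with the solution of \S\ref{Bloch} for $\kappa\le2\kappa_1$. Fix a window supported in $|\xi|<r_1$. Then (\ref{packet}) defines $\Psi$ for all $\kappa\ge\kappa_1$.

\begin{lemma}\label{AllEnergies}
$\Phi(\kappa)=0$ for all $\kappa>\kappa_1$.
\end{lemma}

Proof. Let the parameter vary in a small complex disc about a real $\kappa>\kappa_1$. In this disc, $|\tau-\kappa|\le\kappa/2$ and ${\rm Re}\,m\ge3c_1\ell\kappa/4$. Hence $\Psi$ satisfies (\ref{packetbound}) uniformly. The limit of (P-2) gives $s\le C+\theta\dist(x,D)$ on $D\cup\supp E$. We therefore have (\ref{onwall}) for $\Psi$ and $D$, and (\ref{dominated}) with $3c_1/4$ in place of $c_1$. Thus $u$ is an $\ell^2$-valued holomorphic function in the disc. So $\Phi$ is real analytic on $(\kappa_1,\infty)$, and it vanishes on $(\kappa_1,2\kappa_1)$. \qed

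\medskip
Let $h_{top}$ be the value of $h$ on $D_{top}$.

\begin{lemma}\label{Limit}
If $r_1$ is small, then $e^{-\kappa h_{top}}u$ converges in $\ell^2$, as $\kappa\to\infty$, to a function $u_\infty$ which is positive on $D_{top}$ and zero elsewhere.
\end{lemma}

Proof. In this proof the constants are independent of large $\kappa$. By (H-3) and integration by parts,
$$
|\Psi(x)|\le Ce^{\kappa h(x)}\Theta(x),\qquad\Theta(x)=\langle x_\perp\rangle^{-d}e^{\kappa_1|s|/4}.
$$
Moreover $e^{-\kappa h}\Psi$ converges pointwise to a real function $\Psi_\infty$. Since $\phi_x(0)>0$, this limit is positive on the finite set $D_{top}$ if $r_1$ is small.

We have $ze^{-\kappa\mu}\to\gamma$. Hence (H-1) gives $|(L_0-L_E)\Psi|\le Cze^{\kappa h}\Theta$. Let $x\in\supp E$, let $x'$ be a vertex which is not isolated in $\Gamma_E$, and put $j=d_\Gamma(x,x')$. By (\ref{decay}), $|G_E(x',x)|\le8z^{-1-j}$ for $z\ge2$. The contribution of $x$ to $e^{-\kappa h(x')}(\widetilde u-\Psi)(x')$ is therefore at most
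$$
C^{j+1}\Theta(x')\exp\kappa\big(h(x)-h(x')-\mu j\big).
$$
By (H-1), (K-3) and $2\theta\ell\le\mu$,
$$
h(x)-h(x')-\mu j\le\min(0,\,C-\mu j/2).
$$
Summing over $x$, we obtain
\begin{equation}\label{ubound}
|\widetilde u(x')|\le Ce^{\kappa h(x')}\Theta(x').
\end{equation}
We also see that $e^{-\kappa h(x')}\widetilde u(x')\to\Psi_\infty(x')$ if the distance from $x'$ to $\supp E$ exceeds a fixed constant.

Let $x^{(j)}$ be the path of Lemma \ref{Top} starting at $x\in D_{top}$. Its height increases by $\mu$ at each step, so that $\dist(x^{(j)},\supp E)\to\infty$ by (K-3). Put $a_j=e^{-\kappa h(x^{(j)})}\widetilde u(x^{(j)})$. Divide the equations $L_E\widetilde u=0$ and $L_0\Psi=0$ at $x^{(j)}$ by $e^{\kappa h(x^{(j+1)})}$. By (\ref{ubound}), only the highest neighbor contributes in the limit, and
$$
\gamma b_E(x^{(j)})a_j=a_{j+1}+o(1),\qquad\gamma b_0(x^{(j)})\Psi_\infty(x^{(j)})=\Psi_\infty(x^{(j+1)}).
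$$
Descending from a large $j$, we find
$$
a_0\to\Psi_\infty(x)\prod_{j\ge0}\frac{b_0(x^{(j)})}{b_E(x^{(j)})}>0,
$$
where only finitely many factors differ from $1$.

At the other points of $D$, $e^{-\kappa h_{top}}u\to0$ by (\ref{ubound}). On $D$ we have $|s|\le C+h_{top}-h(x)$, and hence
$$
e^{-\kappa h_{top}}|u(x)|\le C\Theta(x)e^{\kappa_1(h(x)-h_{top})}\le C\langle x\rangle^{-d}.
$$
The lemma follows by dominated convergence. \qed

\medskip\noindent
{\it Proof of Theorem \ref{Exact}.} As $z\to\infty$, $z^{-1}W\to b_E-b_{E'}$ and $zG_{E'}\to b_{E'}^{-1}$ in norm. Thus $z^{-1}T$ tends to the operator of multiplication by $(b_E-b_{E'})b_E/b_{E'}$. By Lemma \ref{Limit},
$$
\lim_{\kappa\to\infty}z^{-1}e^{-2\kappa h_{top}}\Phi(\kappa)=\sum_{x\in D_{top}}\big(b_E(x)-b_{E'}(x)\big)\frac{b_E(x)}{b_{E'}(x)}\,u_\infty(x)^2.
$$
The right-hand side is non-zero by Lemma \ref{Top}. This contradicts Lemma \ref{AllEnergies}. \qed

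\subsection{Remarks on the assumptions}\label{Remarks}

\begin{remark}
A lower bound on the width of passages is necessary in both theorems. Make a square hole of side $N$ in ${\bf Z}^2$, but retain a cavity inside it, joined to the outside by a straight corridor one vertex wide. Reflecting the cavity in the axis of the corridor gives an isomorphic graph, the isomorphism being the identity outside the square. The S-matrices agree at all energies, although the two cavities may be at a distance of order $N$.
\end{remark}

\begin{remark}
Corollary \ref{Cor} cannot be made exact on all periodic graphs. From the subdivision of ${\bf Z}^2$, remove all vertices in a large disc, midpoints included. Consider a boundary point with irrational normal $(n_1,n_2)$, $n_1>n_2>0$. Near it there is $x\in{\bf Z}^2$ whose distance from the disc lies between $n_2/2$ and $\min(n_1/2,n_2)$. Then $x-(0,1/2)$ is a vertex of degree one attached to $x$, while $x-(1/2,0)$ and $x-(1,0)$ have been removed. Removing $x-(0,1/2)$ and restoring $x-(1/2,0)$ gives an isomorphic graph.
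\end{remark}

\begin{remark}
The constants $N_0$ and $C$ come from compactness arguments and are not explicit. We do not know whether the theorems hold for the S-matrix at every algebraic regular energy. Nor do we know whether, on a basic lattice, Theorem \ref{Exact} remains true when $E(K')$ is replaced by an arbitrary set of edges. For such defects we have proven only the bounded error of Theorem \ref{Rolling}.
\end{remark}

\end{document}
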